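\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\negl}{O(p^{-\infty})}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{The Failure of Low-Order Spectral Equivalence\\ for $h$-$p$ Methods on Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that triangles and tetrahedra have no analogue of the Gauss--Lobatto nodes. For every Lagrangian basis of degree $p$ and every low-order mesh on its nodes, the low-order preconditioner of a conforming, Nitsche-type or interior penalty method has condition number at least $c(\log p/\log\log p)^2$. Every nodal interpolation operator misses the optimal Sobolev error estimate by a factor of at least $c\log p/\log\log p$. Both losses remain unbounded if a vanishing fraction of extra nodes is added.
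\end{abstract}

\section{Introduction}

Two ways of preconditioning high-order finite element methods have been pursued since the 1980s. The first is iterative substructuring, which was introduced in \cite{BPS} and carried over to the $p$-version in \cite{BCMP}. For an $h$-$p$ Nitsche-type method in the plane, Antonietti, Ayuso de Dios, Bertoluzza and Pennacchio \cite{AABP} obtained in this way a condition number of order $(1+\log(Hp^2/h))^2$. Such methods still require high-order solvers inside the subdomains and, in three dimensions, a realization of the $H^{1/2}_{00}$ norm on the faces. The second way, due to Orszag \cite{Orszag}, can supply both. It replaces the high-order matrix by a lowest-order matrix, assembled on a mesh whose vertices are the high-order nodes.

On quadrilaterals and hexahedra with Gauss--Lobatto nodes, the two matrices are spectrally equivalent uniformly in $p$ \cite{Canuto,PR}. This property is known as the \emph{FEM--SEM equivalence}. Interpolation at the same nodes is stable on polynomials of degree $2p$ and has optimal Sobolev error estimates \cite{BM}. A large part of the theory of high-order solvers rests on these facts, including Schwarz and wire basket methods \cite{Pavarino,PW,Casarin}, BDDC for discontinuous Galerkin methods \cite{CPP}, and low-order-refined multigrid \cite{PKD}.

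Whether such nodes exist on triangles and tetrahedra is a long-standing question. Schwarz methods that are robust in $p$ are available there \cite{SMPZ}, but their local problems are expensive; see \cite{BFKP}. Experiments with low-order preconditioners show condition numbers that grow with $p$ \cite{Khurana}. Chalmers and Warburton \cite{CW} optimized the nodes numerically and found that they had to add further nodes. Pazner \cite{Pazner} recently proved a uniform equivalence on triangles for a space of rational functions with about twice as many nodes. These works leave open whether better nodes, or a better mesh on them, would restore the equivalence for the standard spaces.

The closest earlier results come from harmonic analysis. Kozma, Nitzan and Olevskii \cite{KNO} constructed a set with no Riesz basis of exponentials. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} then proved that balls in dimension $d\ge2$ have none. Huang \cite{Huang} identifies polynomial spaces locally with Paley--Wiener spaces, and relates stable sampling with asymptotically minimal cardinality to Riesz bases for the local spectra. The qualitative obstruction for $L^2$ sampling inequalities belongs to this line of work, and we claim no priority for it.

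Here we answer the question in the negative, with a rate. For every unisolvent set of nodes on a simplex of dimension $d\ge2$, and every triangulation of those nodes, the high- and low-order stiffness matrices $\mathbf A$ and $\mathbf B$ satisfy
\[
\kappa(\mathbf B^{-1}\mathbf A)\ \ge\ c\left(\frac{\log p}{\log\log p}\right)^2 .
\]
Thus, up to the double logarithm, the growth in $p$ that is an upper bound in \cite{AABP} is a lower bound for all low-order preconditioners. We assume neither separation of the nodes nor regularity of the low-order mesh. The matrix $\mathbf B$ may be any sum of positive semidefinite element matrices of bounded size, and the energy may be that of $H^s$ for any $0\le s\le1$. If $(1+\delta)\dim\PP_p$ nodes are allowed, with $\delta\ge 1/p$, the bound holds with $1/\delta$ in place of $p$. We also show that no interpolation operator on a simplex has the optimal error estimate in $p$, whatever the Sobolev regularity of the data.

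The proof does not use the theorems on Riesz bases. It shares with \cite{KNO,OC,Wan} the idea of translating the spectrum, and with \cite{Huang} the view of polynomials as locally band-limited functions. The rate comes from averaging over an arc of translations. This step is a dyadic form of \v Sne\u{\i}berg's perturbation argument \cite{Sneiberg}, and was suggested by lower bounds for ordered search \cite{HNS}. An extrapolation inequality of Tur\'an type \cite{Turan} removes all assumptions on the low-order mesh.

Section~\ref{sec:not} fixes the notation and the class of preconditioners, and Section~\ref{sec:tools} states four technical lemmas. The lower bound for interpolation is proved in Section~\ref{sec:alias} and the one for preconditioners in Section~\ref{sec:prec}. Section~\ref{sec:more} discusses sharpness. Appendix~\ref{app} contains the proofs of the lemmas.

\section{Low-order preconditioners and Basic Notation}\label{sec:not}

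Throughout, $d\ge2$. We write $x\lesssim y$ if $x\le Cy$, where $C$ depends only on $d$, on the integers $m$ and $k$ introduced below, and on the shape regularity of the high-order element under consideration. We write $x\simeq y$ if $x\lesssim y\lesssim x$. A quantity is $\negl$ if it is bounded by $C_Lp^{-L}$ for every $L$, with $C_L$ depending only on $L$, $d$ and $m$. No constant depends on the nodes. For small $\delta>0$ we set
\[
\Lambda(\delta)=\frac{\log(1/\delta)}{\log\log(1/\delta)} .
\]

\subsection{The reference simplex}

Let $T\subset\RR^d$ be a closed regular simplex with vertices $x_0,\dots,x_d$, normalized by $\sum_i x_i=0$ and $\sum_i x_i\otimes x_i=(d+1)\,\mathrm{Id}$. Let $\lambda_0,\dots,\lambda_d$ be its barycentric coordinates and let $\bb=\lambda_0\cdots\lambda_d$. We denote by $\PP_p$ the polynomials of total degree at most $p$, and set $N_p=\dim\PP_p$. Those vanishing on $\partial T$ form the space
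\[
\PP_p^0=\bb\,\PP_{p-d-1}.
\]
For real $t\ge0$, $S_t$ is the $L^2(T)$ projection onto the polynomials of degree at most $t$. Functions are complex valued, and real quadratic forms are extended as Hermitian forms. This does not affect inequalities between them.

\subsection{Basic Functional setting}

Frequencies are measured in units of $p$. We put $\jb\xi=(1+|\xi|^2)^{1/2}$ and
\[
e_\xi(x)=\exp(ip\,\xi\cdot x),\qquad
\widehat v(\xi)=\Big(\frac p{2\pi}\Big)^{d/2}\int_{\RR^d}v\,e_{-\xi}\,dx ,
\]
so that $v\mapsto\widehat v$ is unitary. Functions on $T$ are extended by zero before they are transformed. We write $\|\cdot\|_0$ for the $L^2$ norm and define, for an integer $m\ge1$,
\[
\|v\|_{m,p}^2=\sum_{j=0}^m p^{-2j}|v|_{H^j(T)}^2,\qquad
[v]_p^2=\int_{\RR^d}\min(1,|\xi|^2)\,|\widehat v|^2\,d\xi .
\]
These two norms enclose all the energies of interest:
\begin{equation}\label{eq:sandwich}
[u]_p^2\le\int_{\RR^d}|\xi|^{2s}|\widehat u|^2\,d\xi\le\|u\|_{1,p}^2
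\qquad\forall\,u\in H^1_0(T),\quad 0\le s\le1 .
\end{equation}
The middle term is $p^{-2s}|u|^2_{H^s(\RR^d)}$.

\subsection{Nitsche-type methods and low-order forms}

Let a polytope $\Omega$ be divided into subdomains, each carrying a shape-regular simplicial mesh with degrees $p_K$. Let $V_h$ be the space of piecewise polynomials that are continuous in each subdomain, and let $\Sigma$ be the union of the subdomain boundaries. With the usual jumps and averages, the method studied in \cite{AABP} has the quadratic form
\begin{equation}\label{eq:nitsche}
\cA_h(u)=\sum_K\int_K|\nabla u|^2-2\,\mathrm{Re}\int_\Sigma\{\nabla u\}\cdot\jump{\bar u}
+\alpha\int_\Sigma \mathtt p^2\mathtt h^{-1}|\jump u|^2 .
\end{equation}
Here $\mathtt h$ and $\mathtt p$ are the local mesh size and degree, and $\alpha$ is large enough for coercivity. If each element is a subdomain, this is the interior penalty method. On $V_h\cap H^1_0(\Omega)$ it is the conforming method.

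Let $X$ be a finite set of nodes. A form $\cB$ has \emph{width $k$ on $X$} if it is a finite sum of positive semidefinite quadratic forms, each of which involves the values at no more than $k$ nodes. This is the factor width of \cite{BCPT}. Diagonalizing the summands gives
\begin{equation}\label{eq:width}
\cB(v)=\sum_\iota|\nu_\iota(v)|^2,
\end{equation}
where each $\nu_\iota$ is a linear combination of at most $k$ nodal values. Examples are:
\begin{itemize}
\item the energy of the piecewise linear interpolant on any triangulation of $X$, with arbitrary nonnegative diffusion tensors and reaction coefficients ($k=d+1$), and its multilinear analogue ($k=2^d$);
\item any lumped mass matrix with nonnegative weights ($k=1$);
\item any symmetric diagonally dominant matrix with nonnegative diagonal, sparse or not ($k=2$).
\end{itemize}
For two forms on the same space, $\kappa(\cA,\cB)$ is the infimum of $c_+/c_-$ over all $c_\pm>0$ with $c_-\cA\le\cB\le c_+\cA$. If $X$ is the set of nodes of a Lagrangian basis and the forms are definite, this is the condition number $\kappa(\mathbf B^{-1}\mathbf A)$.

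\section{Some technical tools}\label{sec:tools}

We use the standard inverse inequalities (cf.\ \cite{Schwab})
\begin{equation}\label{eq:inv}
\|f\|_{H^l(T)}\le C_l\,j^{2l}\|f\|_0,\qquad
\|f\|_{C^m(T)}\lesssim j^{C}\|\bb f\|_0\qquad\forall\,f\in\PP_j,\ j\ge1 .
\end{equation}
The second follows from Markov's inequality, which shows that $|f|\ge\frac12\max_T|f|$ on a homothetic copy of $T$ of size $\simeq j^{-2}$ contained in $T$.

Let $\delta_0>0$ be sufficiently small, depending only on $d$ and $m$, and let
\begin{equation}\label{eq:par}
1/p\le\delta\le\delta_0,\qquad \eps=\delta^{1/(2d+1)} .
\end{equation}
Then $p$ is large and $p^{-1/5}\le\eps\le1/24$. The matrix
\[
D(x)=\sum_i\lambda_i(x)\,x_i\otimes x_i-x\otimes x
=\sum_{i<j}\lambda_i\lambda_j\,(x_i-x_j)\otimes(x_i-x_j)
\]
equals the identity at $x=0$. Hence we can fix $\rho=c_0\eps$, with $c_0=c_0(d)>0$, so that
\begin{equation}\label{eq:D}
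x\in\tfrac12T\quad\text{and}\quad\|D(x)-\mathrm{Id}\|\le\eps/4\qquad\text{whenever }|x|\le2\rho .
\end{equation}
Fix a smooth $\chi_0$ with values in $[0,1]$, compactly supported in the open unit ball and equal to $1$ for $|x|\le1/2$. Set
\[
\chi(x)=\chi_0(x/\rho),\qquad\psi(x)=\chi_0\big(x/(2\rho)\big).
\]
Then $\psi=1$ on the support of $\chi$, and the derivatives of order $l$ of both functions are bounded by $C_lp^{l/2}$.

The four lemmas below are proved in Appendix~\ref{app}. The first says that, near the origin, $\PP_p$ behaves like the space of functions with spectrum in the unit ball.

\begin{lemma}\label{lem:band}
Let $\varphi\in\{\chi,\psi\}$.
\begin{itemize}
\item[(i)] If $\tau\in\{\frac12,1,\frac32\}$ and $|\xi|\le(1-\eps)\tau$, then $\|\varphi e_\xi-S_{\tau p}(\varphi e_\xi)\|_{m,p}=\negl$.
\item[(ii)] If $f\in\PP_p$, then $\|\jb\xi^m\widehat{\varphi f}\|_{L^2(|\xi|\ge1+\eps)}=\negl\|f\|_0$.
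\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:high}
For $\varphi\in\{\chi,\psi\}$ and $f\in L^2(T)$,
\[
\|\bb f\|_0\lesssim p\,[\bb f]_p,\qquad
\|\widehat{\varphi f}\|_{L^2(|\xi|\ge1/4)}\lesssim[\bb f]_p .
\]
\end{lemma}

Next, let $M=2^n$ and give $\CC^M$ the norm $\|\zeta\|_M^2=M^{-1}\sum_{j=0}^{M-1}|\zeta_j|^2$. For $0\le l\le n$, let $E_l$ replace a vector by its averages over the $2^l$ consecutive blocks of length $2^{n-l}$. For $3/4\le r<1$ define
\begin{equation}\label{eq:R}
R=(1-r)\sum_{l=0}^{n-1}r^lE_l+r^nE_n .
\end{equation}
This matrix is symmetric, has nonnegative entries, and has row sums equal to $1$.

\begin{lemma}\label{lem:haar}
Let $I,J\subset\{0,\dots,M-1\}$, where $I$ is a union of at most two intervals. Then, with an absolute constant, for all $\zeta\in\CC^M$,
\[
\|\one_{I^c}R\zeta\|_M\lesssim(1-r)\|R\zeta\|_M+(\#J)\,r^n\|\zeta\|_M+\|\one_{(I\cup J)^c}\zeta\|_M .
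\]
\end{lemma}

The last lemma extends an upper bound for a form of bounded width from degree $p$ to all degrees.

\begin{lemma}\label{lem:width}
Let $\cB$ have width $k$ on a finite set $X\subset T$, and assume that $\cB(u)\le\|u\|_{1,p}^2$ for all $u\in\PP_p^0$. If $m=k+d$ and $p\ge p_0(d,k)$, then
\[
\cB(\bb g)\lesssim\|g\|_{m,p}^2\qquad\forall\,g\in H^m(T).
\]
\end{lemma}

\section{Nodal interpolation}\label{sec:alias}

Let $X\subset T$ be finite. We ask how small $G$ can be in the stability estimate
\begin{equation}\label{eq:G}
[\bb f]_p\le G\,\|g\|_{m,p}\qquad\text{for all }f\in\PP_p,\ g\in\PP_{2p}\text{ with }f=g\text{ on }X .
\end{equation}

\subsection{Functions vanishing at the nodes}

Under \eqref{eq:G}, a localized function that vanishes on $X$ is controlled by the part of its spectrum outside the ball of radius $1-\eps$.

\begin{lemma}\label{lem:samp}
Assume \eqref{eq:par}, and assume \eqref{eq:G} with $1\le G\le p$. Let $y$ be smooth and supported in $\{|x|\le\rho\}$, and let $w\in\PP_{2p}$ vanish on $X$. Then
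\[
\|\widehat y\|_{L^2(|\xi|\ge1/4)}\lesssim
G\,\|\jb\xi^m\widehat y\|_{L^2(|\xi|\ge1-\eps)}+G\,\|y-w\|_{m,p}+\negl\|y\|_0 .
\]
\end{lemma}

\begin{proof}
Split $y=y'+y''$, where $\widehat{y'}$ is the restriction of $\widehat y$ to $\{|\xi|<1-\eps\}$. Then $y=\psi y'+\psi y''$ and $\|\psi y''\|_{m,p}\lesssim\|\jb\xi^m\widehat y\|_{L^2(|\xi|\ge1-\eps)}$. Put $f=S_p(\psi y')$. Fourier inversion and Lemma~\ref{lem:band}(i) give $\|\psi y'-f\|_{m,p}=\negl\|y\|_0$. Hence
\[
\|y-f\|_{m,p}\lesssim\|\jb\xi^m\widehat y\|_{L^2(|\xi|\ge1-\eps)}+\negl\|y\|_0 .
\]
The polynomial $f-w\in\PP_{2p}$ agrees with $f$ on $X$, so \eqref{eq:G} yields
\[
[\bb f]_p\le G\big(\|y-f\|_{m,p}+\|y-w\|_{m,p}\big).
\]
Finally, $y=\psi f+\psi(y-f)$. By Lemma~\ref{lem:high}, $\|\widehat y\|_{L^2(|\xi|\ge1/4)}\lesssim[\bb f]_p+\|y-f\|_{m,p}$, and the claim follows.
\end{proof}

\subsection{The lower bound}

All our results follow from the next theorem.

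\begin{theorem}\label{thm:alias}
For every $d\ge2$ and $m\ge1$ there are $c,\delta_0>0$ with the following property. If $1/p\le\delta\le\delta_0$ and $X\subset T$ has at most $(1+\delta)N_p$ points, then there are $f\in\PP_p$ and $g\in\PP_{2p}$ such that
\[
f=g\ \text{ on }X,\qquad[\bb f]_p>c\,\Lambda(\delta)\,\|g\|_{m,p}.
\]
\end{theorem}

\begin{proof}
Let $M=2^n$ be the largest power of two not exceeding $\eps^{-1/2}$, so that $n\simeq\log(1/\delta)$. We show that if \eqref{eq:G} holds with $1\le G\le n$, then $G\gtrsim n/\log n\simeq\Lambda(\delta)$. It follows that \eqref{eq:G} fails for $G=c\Lambda(\delta)$ when $c$, and then $\delta_0$, are small enough. This is the assertion.

For $0\le j<M$ let $\theta_j=j/(8M)$ and
\[
\omega_j=(\cos\theta_j,\sin\theta_j,0,\dots,0),\qquad
\sigma_j^\pm=(1\pm3\eps)\,\omega_j .
\]
Consider the balls
\[
A_j=\{\xi:|\xi+\sigma_j^-|<1-\eps\},\qquad
B_j=\{\xi:|\xi+\sigma_j^+|<1+\eps\}.
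\]
The small ball $\{|\xi|\le\eps\}$ is contained in every $A_j$ and is disjoint from every $B_j$. Let $U=\{\xi:|\xi+\omega_0|\ge1/2\}$ and define
\[
\|F\|_U^2=\int_U\jb\xi^{2m}|F(\xi)|^2\,d\xi .
\]
Since $|\sigma_j^\pm-\omega_0|\le\frac18+3\eps\le\frac14$, we have
\begin{equation}\label{eq:U}
|\xi+\sigma_j^\pm|\ge\tfrac14\ \text{ on }U,\qquad A_j^c\subset U,\qquad\{|\xi|\le\eps\}\subset U .
\end{equation}

\medskip\noindent
\emph{Step 1: one profile that can be interpolated in $M$ directions.}
Put $\ell=\rho/\sqrt d$, so that $\chi=1$ on the cube $Q=[-\ell/2,\ell/2]^d$. Let $\Phi$ be the span of the functions $e_\eta$ with $\eta\in\frac{2\pi}{\ell p}\mathbb Z^d$ and $|\eta|\le\eps/2$. Then $\dim\Phi\gtrsim\eps^{2d}p^d$. For $\phi\in\Phi$ set
\[
g_j=S_{3p/2}\big(\psi\,\phi\,e_{\sigma_j^+}\big),\qquad0\le j<M .
\]
Taking $g=0$ in \eqref{eq:G} shows that restriction to $X$ is injective on $\PP_p$. Thus $\PP_p|_X$ has codimension at most $\delta N_p$ in $\CC^X$. The requirement that $g_j|_X\in\PP_p|_X$ for all $j$ therefore imposes at most
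\[
M\delta N_p\lesssim\eps^{2d+1/2}p^d
\]
linear conditions on $\phi$. For small $\delta_0$ this is less than $\dim\Phi$. We fix a solution with $\|\chi\phi\|_0=1$, and let $f_j\in\PP_p$ agree with $g_j$ on $X$.

The function $\phi$ is periodic with cell $Q$, and $\|\phi\|_{L^2(Q)}\le1$. By Parseval's identity, the sum of the moduli of its coefficients is $\lesssim p^C$, and its derivatives of order $l$ have $L^2(Q)$ norm at most $p^l$. A bounded number of cells covers the support of $\psi$. Together with Lemma~\ref{lem:band}(i), this gives
\[
\|g_j-\psi\phi\,e_{\sigma_j^+}\|_{m,p}=\negl,\qquad\|g_j\|_{m,p}\lesssim1 .
\]
From \eqref{eq:G}, Lemma~\ref{lem:high} and \eqref{eq:inv} we then obtain
\begin{equation}\label{eq:fj}
[\bb f_j]_p\lesssim G,\qquad\|f_j\|_{C^m(T)}+\|g_j\|_{C^m(T)}\lesssim p^C .
\end{equation}
Moreover, $\widehat\chi$ decays rapidly on the scale $1/(p\rho)$, and $p\rho\eps\gtrsim p^{1/2}$. Hence
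\begin{equation}\label{eq:profile}
\|\jb\xi^m\widehat{\chi\phi}\|_{L^2(|\xi|\ge\eps)}=\negl .
\end{equation}

\medskip\noindent
\emph{Step 2: the demodulated interpolation errors.}
Define $z_j=\chi\,e_{-\sigma_j^+}(g_j-f_j)$. Up to an error $\negl$ in the norm $\|\cdot\|_U$,
\[
\widehat z_j(\xi)=\widehat{\chi\phi}(\xi)-\widehat{\chi f_j}(\xi+\sigma_j^+).
\]
The first term is concentrated on $\{|\xi|\le\eps\}$ by \eqref{eq:profile}. The second term has norm $\negl$ outside $B_j$, by Lemma~\ref{lem:band}(ii). On $B_j\cap U$ it has norm $\lesssim G$, by \eqref{eq:U}, Lemma~\ref{lem:high} and \eqref{eq:fj}. Consequently,
\begin{equation}\label{eq:z}
\|\widehat z_j\|_U\lesssim G,\qquad\|\one_{(A_j\cup B_j)^c}\,\widehat z_j\|_U=\negl .
\end{equation}
On $\{|\xi|\le\eps\}$ every $\widehat z_j$ equals $\widehat{\chi\phi}$ up to $\negl$. Therefore
\begin{equation}\label{eq:mean}
\Big\|\frac1M\sum_j\widehat z_j\Big\|_U\ge1-\negl .
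\end{equation}

\medskip\noindent
\emph{Step 3: averaging over the directions.}
Let $R$ be the matrix \eqref{eq:R}, with $r\in[3/4,1)$ to be chosen. No constant below depends on $r$. Set
\[
y_i=\sum_jR_{ij}z_j,\qquad Y^2=\frac1M\sum_i\|\widehat y_i\|_U^2 .
\]
Since $R$ preserves means, \eqref{eq:mean} gives $Y\ge1-\negl$.

The polynomial
\[
w_i=\sum_jR_{ij}\,S_{p/2}\big(\chi e_{\sigma_i^--\sigma_j^+}\big)\,(g_j-f_j)
\]
belongs to $\PP_{2p}$ and vanishes on $X$. We have $|\sigma_i^--\sigma_j^+|\le\frac18+6\eps\le\frac12(1-\eps)$. Thus Lemma~\ref{lem:band}(i) and \eqref{eq:fj} give $\|e_{\sigma_i^-}y_i-w_i\|_{m,p}=\negl$, and also $\|y_i\|_0\lesssim p^C$. We apply Lemma~\ref{lem:samp} to $e_{\sigma_i^-}y_i$ and $w_i$, and translate the frequency variable:
\[
\|\widehat y_i\|_{L^2(|\xi+\sigma_i^-|\ge1/4)}\lesssim G\,\|\jb\xi^m\widehat y_i\|_{L^2(A_i^c)}+\negl .
\]
The weight $\jb\xi^m$ is bounded on $A_i$. In view of \eqref{eq:U}, we arrive at
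\begin{equation}\label{eq:yi}
\|\widehat y_i\|_U\lesssim G\,\|\one_{A_i^c}\,\widehat y_i\|_U+\negl .
\end{equation}

\medskip\noindent
\emph{Step 4: curvature.}
For fixed $\xi\in\RR^d$ let
\[
I(\xi)=\{j:\xi\in A_j\},\qquad J(\xi)=\{j:\xi\in B_j\setminus A_j\}.
\]
Write $\xi\cdot\omega_j=a\cos(\theta_j-\vartheta)$, where $a=(\xi_1^2+\xi_2^2)^{1/2}$. The interval $[0,1/8]$ splits into at most two subintervals on which $\theta\mapsto\cos(\theta-\vartheta)$ is monotone. The condition $\xi\in A_j$ is an upper bound on $\xi\cdot\omega_j$ that does not depend on $j$. Hence $I(\xi)$ is a union of at most two intervals.

We claim that $\#J(\xi)\lesssim1$. If $j\in J(\xi)$, then $|\xi|\le3$ and
\begin{align*}
|\xi|^2+2(1+3\eps)\,\xi\cdot\omega_j&<-4\eps-8\eps^2,\\
|\xi|^2+2(1-3\eps)\,\xi\cdot\omega_j&\ge4\eps-8\eps^2 .
\end{align*}
Subtracting gives $\xi\cdot\omega_j<-2/3$, so that $a>2/3$. The same inequalities give
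\[
-\frac{|\xi|^2}{2(1-3\eps)}\le\xi\cdot\omega_j\le-\frac{|\xi|^2}{2(1+3\eps)} .
\]
So $\cos(\theta_j-\vartheta)$ lies in an interval of length $\lesssim\eps$ that depends only on $\xi$. On an interval of monotonicity of the cosine, $|\cos t-\cos t'|\ge2\sin^2(|t-t'|/2)$. Two indices of $J(\xi)$ in the same subinterval therefore satisfy $|\theta_j-\theta_{j'}|\lesssim\sqrt\eps\le1/M$. This proves the claim.

\medskip\noindent
\emph{Step 5: conclusion.}
For each $\xi\in U$ we apply Lemma~\ref{lem:haar} to $\zeta=(\widehat z_j(\xi))_j$, with the sets $I(\xi)$ and $J(\xi)$. Note that $R\zeta=(\widehat y_i(\xi))_i$. We square, integrate over $U$ with the weight $\jb\xi^{2m}$, and use \eqref{eq:z}:
\[
\Big(\frac1M\sum_i\|\one_{A_i^c}\,\widehat y_i\|_U^2\Big)^{1/2}\lesssim(1-r)Y+r^nG+\negl .
\]
Combined with \eqref{eq:yi}, this gives
\[
Y\le C_1G(1-r)\,Y+C_1G^2r^n+\negl
\]
for some $C_1=C_1(d,m)\ge1$. Choose $r=1-1/(4C_1G)$ and absorb the first term on the right. Since $Y\ge1-\negl$ and $p$ is large, we find
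\[
1\lesssim G^2r^n\le G^2\exp\Big(-\frac n{4C_1G}\Big).
\]
Taking logarithms and using $G\le n$ gives $n\lesssim G\log n$, as required.
\end{proof}

\begin{remark}
Step 4 is where the simplex differs from the cube. For tensor-product polynomials the local spectrum is a box. If a box is translated along one of its sides, a frequency near the opposite side can lie in $B_j\setminus A_j$ for all $j$.
\end{remark}

We shall apply Theorem~\ref{thm:alias} with degree $q=p-d-1$. Since $N_p\le(1+C/p)N_q$, this only replaces $\delta$ by $C\delta$. The norms with parameters $p$ and $q$ are equivalent. After decreasing $\delta_0$, we obtain under the same assumptions on $X$ a pair $u$, $v$ such that
\begin{equation}\label{eq:pair}
\begin{gathered}
0\ne u\in\PP_p^0,\qquad v=\bb g\in\PP_{2p}^0,\qquad u=v\ \text{ on }X,\\
[u]_p\gtrsim\Lambda(\delta)\|g\|_{m,p}\gtrsim\Lambda(\delta)\|v\|_{m,p}.
\end{gathered}
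\end{equation}

\begin{corollary}\label{cor:interp}
Let $m\ge1$ and $1/p\le\delta\le\delta_0(d,m)$. Let $\cI:C(T)\to H^1(T)$ reproduce $\PP_p^0$, and let $\cI v$ depend only on the values of $v$ on a fixed set of at most $(1+\delta)N_p$ points. Then there is a nonzero $v\in\PP_{2p}$ such that, for $s=0,1$,
\[
|\cI v|_{H^s(T)}\gtrsim\Lambda(\delta)\,|v|_{H^s(T)},\qquad
|v-\cI v|_{H^s(T)}\gtrsim\Lambda(\delta)\,p^{s-m}\|v\|_{H^m(T)} .
\]
For Lagrange interpolation of degree $p$ at any unisolvent set, these bounds hold with $\Lambda(1/p)=\log p/\log\log p$.
\end{corollary}

\begin{proof}
For the pair \eqref{eq:pair} we have $\cI v=\cI u=u\ne0$, so $v\ne0$. By \eqref{eq:sandwich},
\[
|u|_{H^s(T)}\ge p^s[u]_p\gtrsim\Lambda(\delta)\,p^s\|v\|_{m,p}.
\]
Both claims now follow from $|v|_{H^s(T)}\le p^s\|v\|_{m,p}$ and $\|v\|_{H^m(T)}\le p^m\|v\|_{m,p}$, because $\Lambda(\delta)$ is large.
\end{proof}

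\section{Low-order preconditioners}\label{sec:prec}

We can now prove the main result on preconditioning.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $k\ge1$ there are $c,\delta_0>0$ with the following property. Let $1/p\le\delta\le\delta_0$, and let $\cB$ have width $k$ on a set $X\subset T$ of at most $(1+\delta)N_p$ points. If $c_\pm>0$ and
\[
c_-[u]_p^2\le\cB(u)\le c_+\|u\|_{1,p}^2\qquad\forall\,u\in\PP_p^0,
\]
then $c_+/c_-\ge c\,\Lambda(\delta)^2$.
\end{theorem}

\begin{proof}
Take the pair \eqref{eq:pair} with $m=k+d$. Since $u=\bb g$ on $X$, Lemma~\ref{lem:width} applied to $\cB/c_+$ gives
\[
c_-[u]_p^2\le\cB(u)=\cB(\bb g)\lesssim c_+\|g\|_{m,p}^2\lesssim c_+\Lambda(\delta)^{-2}[u]_p^2 .
\]
As $[u]_p>0$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:Hs}
Let $K$ be a shape-regular $d$-simplex, and let $0\le s\le1$ and $t\ge0$. On the polynomials of degree at most $p$ that vanish on $\partial K$, extended by zero, set
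\[
\cA(u)=|u|_{H^s(\RR^d)}^2+t\|u\|_0^2 .
\]
If $1/p\le\delta\le\delta_0$ and $\cB$ has width $k$ on at most $(1+\delta)N_p$ points of $K$, then $\kappa(\cA,\cB)\gtrsim\Lambda(\delta)^2$, uniformly in $s$, $t$ and the size of $K$.
\end{corollary}

\begin{proof}
After an affine map onto $T$, we have $\cA(u)\simeq\int(t_1|\xi|^{2s}+t_2)|\widehat u|^2\,d\xi$ for some $t_1>0$ and $t_2\ge0$. By \eqref{eq:sandwich}, $[u]_p^2\lesssim\cA(u)/(t_1+t_2)\lesssim\|u\|_{1,p}^2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:cond}
Let $\mathbf A$ be the matrix, in any Lagrangian basis, of the Nitsche-type, interior penalty or conforming method \eqref{eq:nitsche}. Let $\mathbf B$ be a positive definite matrix of width $k$ on the same nodes. If $p=\max_Kp_K\ge p_0(d,k)$, then
\[
\kappa(\mathbf B^{-1}\mathbf A)\gtrsim\left(\frac{\log p}{\log\log p}\right)^2 .
\]
More generally, let $\cB$ have width $k$ on an arbitrary set of nodes. If some element of degree $p$ has at most $(1+\delta)N_p$ nodes in its interior, with $1/p\le\delta\le\delta_0$, then $\kappa(\cA_h,\cB)\gtrsim\Lambda(\delta)^2$.
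\end{corollary}

\begin{proof}
Let $K$ be an element as in the second statement. Restrict both forms to the polynomials on $K$ that vanish on $\partial K$, extended by zero. This cannot increase $\kappa$. All jumps vanish, so $\cA_h(u)=|u|_{H^1(K)}^2$. The restriction of $\cB$ has width $k$ on the nodes interior to $K$. Hence Corollary~\ref{cor:Hs} applies with $s=1$ and $t=0$.

For a Lagrangian basis, the values at the nodes interior to $K$ can be prescribed freely. There are therefore at most $N_p$ such nodes, and we may take $\delta=1/p$.
\end{proof}

\begin{remark}
The face blocks of a substructuring preconditioner in three dimensions represent the $H^{1/2}_{00}$ norm. For a Nitsche-type method, an $L^2$ penalty term is added. On a triangle of the skeleton this is the form of Corollary~\ref{cor:Hs} with $d=2$ and $s=1/2$. The same form evaluated on a piecewise linear interpolant has width $6$, because the Slobodeckij double integral is a sum over pairs of triangles. So the lower bound also holds for low-order realizations of the face blocks on tetrahedral meshes.
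\end{remark}

\section{Sharpness}\label{sec:more}

The restriction on the number of nodes is necessary. To see this we use the two-set version \cite{BDM} of the sparsification theorem of \cite{BSS}. Suppose that two families of vectors with the same finite index set satisfy $\sum_ia_ia_i^T=\mathrm{Id}_N$ and $\sum_ib_ib_i^T=\mathrm{Id}_{N'}$, and let $L>N$ be an integer. Then there are weights $t_i\ge0$, at most $L$ of them nonzero, such that
\[
\sum_it_ia_ia_i^T\ge\big(1-\sqrt{N/L}\big)^2\,\mathrm{Id}_N,\qquad
\sum_it_ib_ib_i^T\le\big(1+\sqrt{N'/L}\big)^2\,\mathrm{Id}_{N'} .
\]
Apply this to orthonormal bases of $\PP_p$ and $\PP_{2p}$, sampled with a positive quadrature rule that is exact on $\PP_{4p}$, and take $L=\lfloor(1+\delta)N_p\rfloor$. We obtain at most $(1+\delta)N_p$ nodes for which \eqref{eq:G} holds with $G\lesssim1/\delta$.

The best constant in \eqref{eq:G} over all such sets of nodes therefore lies between $c\Lambda(\delta)$ and $C/\delta$. It stays bounded as $p\to\infty$ if and only if the fraction $\delta$ of extra nodes stays bounded away from zero. For the stiffness matrix on triangles, a uniform equivalence holds with $p^2+p+1\approx2N_p$ nodes \cite{Pazner}.

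We do not know whether the rate $\Lambda(\delta)$ is sharp; the true growth may be algebraic. Our bounds are also asymptotic, and do not exclude good performance of low-order preconditioners at moderate degrees.

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Let $\cL=-\mathrm{div}(D\nabla\,\cdot)$, and let $\Pi_j=S_j-S_{j-1}$, with $\Pi_0=S_0$. The matrix $D$ annihilates the normal vector on each face of $T$, so $\cL$ is symmetric on $C^\infty(T)$. If $f$ is homogeneous of degree $j$, then $\cL f$ equals $\mathrm{div}(x\,(x\cdot\nabla f))=j(j+d)f$ plus terms of lower degree. This gives the classical identity $\Pi_j\cL=j(j+d)\Pi_j$.

By a partition of unity at scale $p^{-1/2}$, we write $\varphi$ as a sum of $O(p^{d/2})$ smooth pieces $\varphi_*$. Each piece is supported within distance $\lesssim p^{-1/2}$ of a point $x_*$ with $|x_*|\le2\rho$, and its derivatives of order $l$ are bounded by $C_lp^{l/2}$. Set $\mu=\xi\cdot D(x_*)\xi$. For smooth $v$,
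\[
e_{-\xi}\,(p^{-2}\cL-\mu)(e_\xi v)
=\xi\cdot\big(D-D(x_*)\big)\xi\;v-\frac ip\big(2D\xi\cdot\nabla v+\mathrm{div}(D\xi)\,v\big)+p^{-2}\cL v .
\]
In the variable $\sqrt p\,(x-x_*)$, the right-hand side is $p^{-1/2}\jb\xi^2$ times a differential operator applied to $v$. The coefficients of this operator, and all their derivatives, are bounded on bounded sets uniformly in $p$ and $\xi$. Applying it $L$ times to $\varphi_*$ and projecting, we obtain
\begin{equation}\label{eq:quasi}
\Big|\frac{j(j+d)}{p^2}-\mu\Big|^L\,\|\Pi_j(\varphi_*e_\xi)\|_0\le C_L\big(p^{-1/2}\jb\xi^2\big)^L .
\end{equation}

(i) Let $j>\tau p$. By \eqref{eq:D}, $\mu\le(1+\eps/4)(1-\eps)^2\tau^2\le(1-\eps)(j/p)^2$. The difference on the left of \eqref{eq:quasi} is therefore at least $\eps(j/p)^2$. Since $\eps\ge p^{-1/4}$, \eqref{eq:inv} gives
\[
\|\Pi_j(\varphi_*e_\xi)\|_{m,p}\le C_L\,j^{2m}p^{-L/4}(p/j)^{2L}.
\]
Summing over $j>\tau p$ and over the pieces, with $L$ arbitrarily large, proves (i).

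(ii) Let $j\le p$ and $|\xi|\ge1+\eps$. For small $\delta_0$,
\[
\mu-\frac{j(j+d)}{p^2}\ge|\xi|^2\Big(1-\frac\eps4-\frac1{(1+\eps)^2}-\frac dp\Big)\ge\eps|\xi|^2 .
\]
By \eqref{eq:quasi}, $\|S_p(\varphi e_\xi)\|_0=\negl$ uniformly for such $\xi$. Since
\[
\widehat{\varphi f}(\xi)=\Big(\frac p{2\pi}\Big)^{d/2}\big(f,S_p(\varphi e_\xi)\big)_{L^2(T)},
\]
the region $1+\eps\le|\xi|\le p^2$ contributes $\negl\|f\|_0$. For the remaining region and any $L\ge m$, \eqref{eq:inv} gives
\[
\|\jb\xi^m\widehat{\varphi f}\|_{L^2(|\xi|\ge p^2)}
\le C_L\,p^{2(m-L)}p^{-L}\|\varphi f\|_{H^L(T)}\le C_L'\,p^{2m-L}\|f\|_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $u=\bb f$. Since $u$ is supported in $T$, we have $|\widehat u|\lesssim p^{d/2}\|u\|_0$. For a small $c=c(d)$, the ball $\{|\xi|\le c/p\}$ thus carries at most half of $\|\widehat u\|_0^2$. Hence $[u]_p^2\ge\frac12(c/p)^2\|u\|_0^2$, which is the first bound.

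By \eqref{eq:D}, the function $\varphi_1=\varphi/\bb$ is smooth and compactly supported, with derivatives of order $l$ bounded by $C_lp^{l/2}$. Integration by parts gives $\|\widehat{\varphi_1}\|_{L^1(|\xi|\ge1/8)}=\negl$. Split $u=u'+u''$, where $\widehat{u'}$ is the restriction of $\widehat u$ to $\{|\xi|<1/8\}$. Then $\varphi f=\varphi_1u'+\varphi_1u''$, and $\|\varphi_1u''\|_0\lesssim\|u''\|_0\le8[u]_p$. By Young's convolution inequality and the first bound,
\[
\|\widehat{\varphi_1u'}\|_{L^2(|\xi|\ge1/4)}\le p^{d/2}\|\widehat{\varphi_1}\|_{L^1(|\xi|\ge1/8)}\|u\|_0\lesssim[u]_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:haar}]
We use the orthonormal Haar basis of $\CC^M$. Level $0$ consists of the constant vector. A vector of level $l\ge1$ is supported on one block of $E_{l-1}$ and takes the values $\pm2^{(l-1)/2}$ on its two halves. By \eqref{eq:R}, $R$ acts on level $l$ as multiplication by $r^l$.

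Let $P$ be multiplication by the indicator of an initial segment of indices. Call a Haar vector \emph{cut} if its support meets both the segment and its complement. Each level contains at most one cut vector. Let $H$ and $H'$ have levels $l>l'$. Then $H$ has mean zero and $H'$ is constant on the support of $H$. So $(PH,H')=0$ unless both vectors are cut, and in that case $|(PH,H')|\le\sqrt2\;2^{-(l-l')/2}$.

In the Haar basis, the entries of $RPR^{-1}-P$ are those of $P$ multiplied by $r^{l-l'}-1$, where $l$ and $l'$ are the levels of the row and the column. This factor vanishes for $l=l'$, and its modulus is at most $(1-r)|l-l'|\,r^{-|l-l'|}$. Since $\sqrt2\,r\ge3\sqrt2/4>1$, all absolute row and column sums are $\lesssim1-r$. Schur's test gives
\[
\|(RP-PR)\zeta\|_M\lesssim(1-r)\|R\zeta\|_M .
\]
The same bound holds with $\one_I$ in place of $P$, because $\one_I$ is a signed sum of at most four such indicators.

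The unit vector supported at an index $j$ has one nonzero Haar coefficient on each level $l$, of modulus at most $2^{(l-n)/2}$. Hence the operator norm of $R\one_{\{j\}}$ satisfies
\[
\|R\one_{\{j\}}\|^2\le\sum_{l=0}^nr^{2l}2^{l-n}\lesssim r^{2n}.
\]
The lemma follows from these bounds, from $\|R\|\le1$, and from the identity
\[
\one_{I^c}R\zeta=(R\one_I-\one_IR)\zeta+R\one_{J\setminus I}\zeta+R\one_{(I\cup J)^c}\zeta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Define the seminorm $\cN(g)=\cB(\bb g)^{1/2}$. Absorbing $\bb$ into the functionals of \eqref{eq:width}, we write $\cN(g)^2=\sum_\iota|\nu_\iota(g)|^2$. Let $\gamma=(10\max_T|x|)^{-1}$ and
\[
\Theta=\sup\big\{\cN(y):\ y\in L^2(\RR^d),\ \|y\|_0\le1,\ \widehat y=0\text{ for }|\xi|>\gamma\big\}.
\]
This number is finite because $X$ is finite. We first show that
\begin{equation}\label{eq:Theta}
\cN(g)\lesssim\Theta\,\|g\|_{m,p}\qquad\forall\,g\in H^m(T),
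\end{equation}
and then that $\Theta\lesssim1$.

Let $z_1,\dots,z_k$ lie on the unit circle and let $L\ge1$ be an integer. By Newton's formula, the remainder of $z^L$ modulo $\prod_i(z-z_i)$ is $\sum_{l<k}d_l\prod_{i\le l}(z-z_i)$. Here the divided difference $d_l$ is a sum of $\binom Ll$ monomials in the $z_i$. So the remainder has the form $\sum_{j<k}c_jz^j$ with $\sum_j|c_j|\lesssim L^{k-1}$.

Take for the $z_i$ the values of $e_{\xi/L}$ at the nodes of $\nu_\iota$, repeated if there are fewer than $k$. Then $e_\xi=\sum_{j<k}c_je_{j\xi/L}$ at those nodes. Hence $|\nu_\iota(e_\xi y)|\lesssim L^{k-1}\sum_{j<k}|\nu_\iota(e_{j\xi/L}\,y)|$ for every continuous $y$. Squaring and summing over $\iota$ gives
\[
\cN(e_\xi y)\lesssim L^{k-1}\sum_{j<k}\cN(e_{j\xi/L}\,y).
\]
Suppose that $\widehat y$ is supported in the ball of radius $\gamma/2$, and choose $L=\lceil2k\jb\xi/\gamma\rceil$. Every function on the right then has its spectrum in the ball of radius $\gamma$. Thus
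\[
\cN(e_\xi y)\lesssim\jb\xi^{k-1}\,\Theta\,\|y\|_0 .
\]

Now extend $g\in H^m(T)$ to $\RR^d$ by Stein's operator \cite{Stein}, which is bounded from $H^j(T)$ to $H^j(\RR^d)$ for every $j$. The extension $g_1$ satisfies $\|\jb\xi^m\widehat g_1\|_0\lesssim\|g\|_{m,p}$. Tile the frequency space by congruent cubes of diameter $\gamma$ with centres $\xi_a$. This yields a decomposition $g_1=\sum_ae_{\xi_a}y_a$, with each $\widehat y_a$ supported in the ball of radius $\gamma/2$. The series converges uniformly since $m>d/2$. As $m=k+d$, the Cauchy--Schwarz inequality gives
\[
\cN(g)\lesssim\Theta\sum_a\jb{\xi_a}^{k-1}\|y_a\|_0
\lesssim\Theta\Big(\sum_a\jb{\xi_a}^{2m}\|y_a\|_0^2\Big)^{1/2}\lesssim\Theta\,\|g\|_{m,p},
\]
which is \eqref{eq:Theta}.

Finally, let $y$ be admissible in the definition of $\Theta$, and let $f$ be its Taylor polynomial of degree $p-d-1$ at the origin. Let $j\le m$ and put $l=p-d-j$, so that $l\ge p/2$ for large $p$. By Fourier inversion and Taylor's formula for the exponential, the derivatives of order $j$ of $y-f$ are bounded on $T$ by
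\[
C\,p^{d/2+j}\,\frac{(p/10)^l}{l!}\le C\,p^{d/2+j}\,(e/5)^{p/2}.
\]
Therefore $\|y-f\|_{m,p}=\negl$, and $\|f\|_{1,p}\lesssim1$. Since $\bb f\in\PP_p^0$, the hypothesis gives $\cN(f)\le\|\bb f\|_{1,p}\lesssim1$. By \eqref{eq:Theta},
\[
\cN(y)\le\cN(f)+\cN(y-f)\le C+\negl\,\Theta .
\]
Taking the supremum over $y$ gives $\Theta\lesssim1$ for $p\ge p_0(d,k)$.
\end{proof}

\end{document}
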